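\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\hA}{\widehat A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\numberwithin{equation}{section}

\title[On the matrix extension problem]
{On the matrix extension problem for trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this note we obtain a linear stable range for the unitary matrix extension
problem. We prove that a unit vector of trigonometric polynomials in $n$
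variables is a column of a unitary matrix of trigonometric polynomials as soon
as it has at least $8n+5$ entries. Hence a compactly supported orthonormal
scaling function on $\bR^n$ admits compactly supported orthonormal wavelets
whenever the dilation matrix $M$ satisfies $|\det M|\ge 8n+5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\bC[z_1^{\pm1},\dots,z_n^{\pm1}]$ be the ring of trigonometric
polynomials on the torus $\bT^n$. It carries the involution $a\mapsto\bar a$
given by complex conjugation of functions on $\bT^n$. We write $V^*$ for the
conjugate transpose of a matrix $V$, and $U_N(A)$ for the group of
$N\times N$ matrices $U$ over $A$ with $U^*U=1$. The following question is
basic for the construction of multivariate wavelets and lossless filter banks.
It is recorded as open in, e.g., \cite{Sk}.

\begin{problem}\label{prob:ext}
Let $u\in A^N$ satisfy $u^*u=1$. Is $u$ the first column of a matrix in
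$U_N(A)$?
\end{problem}

In topology and in algebraic $K$-theory such questions typically have a
positive answer once $N$ exceeds a linear function of the dimension. The
algebraic theorems, however, require the Hermitian form to contain many
hyperbolic planes, see \cite{Ba2}, and the form $u^*u$ on $A^N$ contains none.
This leads to a quantitative version of Problem~\ref{prob:ext}.

\begin{problem}\label{prob:range}
Is the answer to Problem~\ref{prob:ext} positive for all $N\ge N(n)$, where
$N(n)$ does not depend on the degree of $u$? Can $N(n)$ be taken linear in $n$?
\end{problem}

For $n=1$ the extension always exists, see \cite{LLS} and also \cite{HZ}. For
arbitrary $n$ the vector $u$ is a column of an \emph{invertible} matrix over
$A$, by the Laurent version of the Quillen--Suslin theorem \cite{Sw}. A
\emph{unitary} extension is given by a Householder matrix if $2N-1>n$, see
\cite{JM,JS}, but its entries are rational functions, and the resulting
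wavelets in general lose compact support. For continuous $u$ and small $N$
there are topological obstructions \cite{PR}. Polynomial unitary extensions are
known under extra hypotheses, for instance for symmetric dyadic masks with
$n\le3$ \cite{RS}, or after a zero entry has been appended to $u$.

\medskip
We answer both questions of Problem~\ref{prob:range} affirmatively.

\begin{theorem}\label{th:main}
If $N\ge 8n+5$, then every $u\in A^N$ with $u^*u=1$ is the first column of a
matrix in $U_N(A)$. More generally, an $N\times k$ matrix $V$ over $A$ with
$V^*V=1$ extends to a matrix in $U_N(A)$ whenever $N-k\ge 8n+4$.
\end{theorem}

Apply this to the polyphase matrix of a refinement mask, which has size
$k|\det M|\times k$. The standard construction of wavelets from a unitary
extension \cite{JS,LLS} gives the following.

\begin{corollary}\label{cor:wav}
Let a multiresolution analysis of $L^2(\bR^n)$ with integer dilation matrix $M$
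be generated by $k$ compactly supported functions with orthonormal integer
shifts. If $k(|\det M|-1)\ge 8n+4$, then it admits an orthonormal wavelet basis
generated by $k(|\det M|-1)$ compactly supported functions.
\end{corollary}

\section{Algebraic reformulation and proof}

The second assertion of Theorem~\ref{th:main} follows from the first by
treating the columns one at a time. By \cite{LLS} we may assume that $n\ge2$.
Our plan is to remove the poles of the Householder matrix. They lie on a
hypersurface which misses $\bT^n$, and along this hypersurface the form $u^*u$
does acquire hyperbolic planes.

We first fix notation. Let $B$ be a commutative $\bC$-algebra with an
involution extending complex conjugation. An element $a\in B$ is \emph{real} if
$a=\bar a$. An element of $A$ is \emph{positive} if it is real and strictly
positive on $\bT^n$. We put $\la v,w\ra=v^*w$ and $|v|^2=\la v,v\ra$. A vector
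is \emph{unimodular} if some linear form takes the value $1$ on it. A
\emph{hyperbolic frame of size $\kappa$} consists of vectors $p_i,q_i$,
$1\le i\le\kappa$, with
$$\la p_i,p_j\ra=\la q_i,q_j\ra=0,\qquad \la p_i,q_j\ra=\delta_{ij}.$$
If $|p|^2=\la p,w\ra=0$ and $c+\bar c=|w|^2$, then the \emph{Eichler
transformation based at $p$},
$$E(p,w,c)\colon v\mapsto v+\la p,v\ra w-\la w,v\ra p-c\la p,v\ra p,$$
is unitary and unipotent. For unitary $\sigma$ we have
$\sigma E(p,w,c)\sigma^{-1}=E(\sigma p,\sigma w,c)$, and
\begin{equation}\label{eq:comp}
E(p,w,c)E(p,w',c')=E(p,\,w+w',\,c+c'+\la w,w'\ra).
\end{equation}
The next statement is of classical type, cf.\ \cite{Ba2}.

\begin{proposition}\label{pr:trans}
Suppose that $B$, modulo an ideal contained in its Jacobson radical, is a
finitely generated $\bC$-algebra of dimension at most $d$. Let $V$ be an
orthogonal summand of $B^r$ containing a hyperbolic frame of size
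$\kappa\ge d+2$. Then every unimodular $v\in V$ is carried to
$p_1+\frac12|v|^2q_1$ by a product of Eichler transformations of $V$ based at
vectors of the frame.
\end{proposition}

\begin{proof}
Write $v=\sum x_ip_i+\sum y_iq_i+v_0$ with $v_0$ orthogonal to the frame. By
Bass's theorem \cite{Ba}, $B$ and its quotients have stable rank at most $d+1$.

For $w$ orthogonal to the frame, $E(p_i,w,c)$ does not change $y$. Modulo the
ideal $(y_1,\dots,y_\kappa)$ it only subtracts $\la w,v_0\ra$ from $x_i$. The
bound on the stable rank therefore allows us to make $(x,y)$ unimodular.

Using $E(p_i,ap_j,0)$ and $E(p_i,0,c)$ we can replace $x$ by $x+Sy$, where $S$
is any constant skew-Hermitian matrix. At a closed point of $\Spec B$ the
equation $x+Sy=0$ defines a set of codimension at least $\kappa>d$ in the space
of all complex matrices $S$. Skew-Hermitian matrices are Zariski dense in this
space, so we can make $x$ unimodular.

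The maps $E(p_i,aq_j,0)$, $i\ne j$, act on $x$ by arbitrary elementary
operations. As $\kappa\ge d+2$, we can achieve $x_1=1$. A suitable
$E(q_1,w,c)$ now removes the part of $v$ orthogonal to $p_1,q_1$, and a
suitable $E(q_1,0,c)$ makes $y_1$ real.
\end{proof}

For a nonconstant positive $g\in A$ let $\hA$ be the $g$-adic completion of
$A$, and put $L=\hA[1/g]$. This is a reduced topological ring, in which the
sets $g^l\hA$ form a basis of neighbourhoods of $0$. The subring $A[1/g]$ is
dense in $L$, and $\hA\cap A[1/g]=A$. We shall derive Theorem~\ref{th:main}
from an analog of the strong approximation theorem for algebraic groups
\cite{Kn}.

\begin{theorem}\label{th:approx}
Let $r\ge 8n+4$. Every nonconstant positive $g_0\in A$ has a positive multiple
$g$ with the following property. The module $\hA^r$ contains a hyperbolic frame
of size $n+1$, and the closure $\Gamma$ of $U_r(A[1/g])$ in $U_r(L)$ contains
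all Eichler transformations of $L^r$ based at vectors of this frame.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The vector $u$ defines a morphism $(\bC^*)^n\to\mathbb P^{N-1}$ which is not
surjective. After a constant unitary change of coordinates it misses the line
spanned by the first basis vector $e$. Then $u=u_1e+u'$, where $u'\perp e$ is
unimodular. Put $\alpha=1-u_1$. Both $|\alpha|^2$ and
$\alpha+\bar\alpha=|e-u|^2$ are positive. The Householder matrix
$$\gamma=1-\bar\alpha^{-1}(e-u)(e-u)^*$$
is unitary and sends $e$ to $u$.

Apply Theorem~\ref{th:approx} with $r=N-1$ and with $g_0$ divisible by
$|\alpha|^2(\alpha+\bar\alpha)$, so that $\gamma\in U_N(A[1/g])$. We regard
$U_r$ as the stabilizer of $e$. It suffices to show that
\begin{equation}\label{eq:goal}
\gamma\in U_N(\hA)\cdot\Gamma .
\end{equation}
Indeed, $U_N(\hA)$ is open, so \eqref{eq:goal} yields $\beta\in U_r(A[1/g])$
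with $\gamma\beta^{-1}\in U_N(\hA)$. This unitary matrix has entries in
$\hA\cap A[1/g]=A$ and sends $e$ to $u$.

Write $p=p_1$, $q=q_1$ and $e_+=p+\frac12q$. For a unit $a\in L$ let $D(a)$ be
the unitary map $p\mapsto ap$, $q\mapsto\bar a^{-1}q$ fixing $\{p,q\}^\perp$.
We claim that $D(\alpha)\in\Gamma$.

Put $\lambda=\alpha/\bar\alpha$. The matrix $\mathrm{diag}(1,\dots,1,\lambda)$
lies in $U_r(A[1/g])$. By Proposition~\ref{pr:trans}, with $d=n-1$, it is
conjugate in $\Gamma$ to $1+(\lambda-1)e_+e_+^*$. The latter map acts only on
the plane with basis $p,q$. Its upper left entry there is the unit
$$\frac{\lambda+1}2=\alpha\rho,\qquad
\rho=\frac{\alpha+\bar\alpha}{2|\alpha|^2}.$$
Gaussian elimination writes it as $E(q,0,c)D(\alpha\rho)E(p,0,c')$, so
$D(\alpha\rho)\in\Gamma$. In the basis $p,iq$ the maps $E(p,0,c)$ and
$E(q,0,c)$ are the elementary matrices with real entries. As $\rho$ is a real
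unit, $D(\rho)=\mathrm{diag}(\rho,\rho^{-1})$ is a product of them. The claim
follows.

Proposition~\ref{pr:trans} also gives $\eta\in\Gamma\cap U_r(\hA)$ with
$$\eta u=u_1e+p+bq,\qquad b=\tfrac12(1-|u_1|^2).$$
Then $\gamma'=\eta\gamma\eta^{-1}$ is the Householder matrix of $\eta u$. Let
$\varepsilon_0$ interchange the orthonormal vectors $e,e_+$ and fix their
orthogonal complement, and put
$$\varepsilon=E(q,\,u_1e,\,\tfrac12|u_1|^2)\,\varepsilon_0\in U_N(\hA).$$
A direct computation gives
$$\varepsilon e=\eta u=\gamma'e,\qquad
\varepsilon q=\alpha e-p+(\bar\alpha-b)q=\bar\alpha\,\gamma'q .$$
Thus $D(\alpha)^{-1}\varepsilon^{-1}\gamma'$ fixes $e$, $q$ and
$\{e,p,q\}^\perp$. Being unitary, it equals some $E(q,0,c)$. Hence
$\gamma=(\eta^{-1}\varepsilon)\cdot\big(D(\alpha)E(q,0,c)\eta\big)$, which is
\eqref{eq:goal}.
\end{proof}

Theorem~\ref{th:approx} rests on two facts. The first is a Chinese remainder
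theorem for $U_r(A)$, and the second supplies the frame.

\begin{proposition}\label{pr:crt}
Let $r\ge5n+10$. Every nonconstant positive $g_0\in A$ has a positive multiple
$g$ such that, for all real $s\in1+gA$, all $l\ge1$ and all $c\in SU(r)$, there
is $\theta\in U_r(A)$ with $\theta\equiv1\bmod s^2$ and
$\theta\equiv c\bmod g^l$.
\end{proposition}

\begin{proposition}\label{pr:frame}
For every nonconstant positive $g\in A$ the module $\hA^{8n+2}$ contains a
hyperbolic frame of size $n+1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:approx}]
Since $n\ge2$, we have $r\ge5n+10$. Take $g$ from Proposition~\ref{pr:crt} and
the frame from Proposition~\ref{pr:frame}. The frame is orthogonal to the last
basis vector $e_r$.

Let $x=x_1\cdots x_k$ be a product of arbitrary Eichler transformations of
$L^r$. We first show that $xcx^{-1}\in\Gamma$ for every constant $c\in U(r)$.
Scalars lie in $\Gamma$, so we may assume $c\in SU(r)$. Write
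$x_j=(1+X_j)(1-X_j)^{-1}$ with $X_j$ skew-Hermitian and nilpotent. Then
$\det(1-X_j)=1$. Choose skew-Hermitian $X_j'$ over $A[1/g]$ so close to $X_j$
that $\Delta_j=\det(1-X_j')\in1+gA$. Put
$$x'=\prod_j(1+X'_j)(1-X'_j)^{-1},\qquad s=\prod_j|\Delta_j|^2 .$$
The unitary matrix $x'$ has entries in $s^{-1}A[1/g]$. For $\theta$ as in
Proposition~\ref{pr:crt} we get
$$x'\theta (x')^*=1+x'(\theta-1)(x')^*\in U_r(A[1/g]).$$
Letting $l\to\infty$, and then $X_j'\to X_j$, we obtain $xcx^{-1}\in\Gamma$.

Let $G$ be the group generated by $U(r)$ and all Eichler transformations, and
let $\Gamma'$ be the normal closure of $U(r)$ in $G$. We have shown that
$\Gamma'\subset\Gamma$. By symmetry it suffices to treat the transformations
based at $p=p_1$. Let $\Lambda$ be the set of $w\in p^\perp$ such that
$E(p,aw,c)\in\Gamma'$ for all $a\in L$ and all admissible $c$.

Commutators with $\mathrm{diag}(1,\dots,1,-1)$ show that for each $a$ the group
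$\Gamma'$ contains $E(p,ae_r,c)$ for some $c$. By \eqref{eq:comp}, the
commutators of these elements give all $E(p,0,c)$. Hence $\Lambda$ is a
submodule containing $e_r$. It contains $p$, since every $E(p,ap,c)$ is of the
form $E(p,0,c')$. It is also stable under the elements of $G$ which fix $p$.

Now $E(p_2,e_r,\frac12)e_r=e_r-p_2$, so $p_2\in\Lambda$, and likewise
$q_2\in\Lambda$. If $w$ is orthogonal to $p_1,q_1,p_2,q_2$, then
$E(p_2,w,c)q_2=q_2+w-cp_2$, so $w\in\Lambda$. Therefore $\Lambda=p^\perp$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:crt}]
All ideals below are stable under the involution. Call $I$ and $J$
\emph{$r$-separated} if for every $c\in SU(r)$ there is $\theta\in U_r(A)$ with
$\theta\equiv1\bmod I$ and $\theta\equiv c\bmod J$. This relation is symmetric.
The matrices $c\in U(r)$ which occur form a normal subgroup, so it is enough to
realize one nonscalar $c$. Taking commutators, we see that if $I$ and $I'$ are
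$r$-separated from $J$, then so is $II'$.

Call a real $w\in A$ \emph{$m$-bounded} if $1-w^2=|v|^2$ for some $v\in A^m$.
The elements $\re(\zeta z^\nu)$, where $|\zeta|=1$ and $\nu\in\mathbb Z^n$, are
$1$-bounded, and they span the real elements of $A$.

\smallskip\noindent
\emph{Claim.} Let $J$ be a proper ideal and $r\ge m+4$. Let $t$ be a real
linear combination of $1$ and of $m$-bounded elements, each congruent to a real
constant modulo $J$. If $\lambda\in\bC$ and $t-\lambda\notin J$, then the ideal
generated by $a=|t-\lambda|^2$ is $r$-separated from $J$.

\smallskip
We use induction on the number of bounded summands. If there are none, $a$ is a
unit and $\theta=c$ works. Otherwise write $t=t'+\omega w$, where $w$ is
$m$-bounded, $\omega\in\bR\setminus\{0\}$, and $t'$ has fewer summands. Put
$$b=|t'-\lambda-\omega w|^2+2\omega^2(1-w^2)=|v|^2,\qquad v\in A^{m+1}.$$
Then
$$h=a+b=2|t'-\lambda|^2+2\omega^2=2|t'-\lambda'|^2$$
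for a nonreal number $\lambda'$. By induction every power of $(h)$ is
$r$-separated from $J$. For $0<\epsilon\le1$ the vector
$$(\tau,y')=h^{-1}\big(\epsilon a,\ \ b+i\sqrt{1-\epsilon^2}\,a,\ \
\sqrt2\,(t-\lambda)v\big)\in A[1/h]^{m+3},$$
with first entry $\tau$, has norm $1$. Modulo $J$ both $a$ and $h$ are positive
constants. We may thus choose $\epsilon$ so that
$\tau\equiv\sin\frac\pi{2j}\bmod J$ for an odd $j\ge3$.

We now multiply the angle by $j$, as in exact amplitude amplification
\cite{BHMT}. Define real polynomials $P,Q$ by $\sin j\phi=P(\sin\phi)$ and
$\cos j\phi=Q(\sin\phi)\cos\phi$. The unit vector
$$y=(P(\tau),\,Q(\tau)y',\,0,\dots,0)\in A[1/h]^r$$
is congruent to $e_1$ modulo $J$. Modulo $a$ it is orthogonal to
$f=(e_1+e_r)/\sqrt2$. So the commutator $x$ of the reflections $1-2yy^*$ and
$1-2ff^*$ satisfies
$$x\equiv1\bmod a,\qquad
x\equiv c_0=\mathrm{diag}(-1,1,\dots,1,-1)\bmod J$$
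over $A[1/h]$. Choose $c\in SU(r)$ with $[c_0,c]$ nonscalar, and
$\theta\in U_r(A)$ with $\theta\equiv1\bmod h^l$ and $\theta\equiv c\bmod J$.
For large $l$ the matrix
$$[x,\theta]-1=\big((x-1)(\theta-1)-(\theta-1)(x-1)\big)x^*\theta^*$$
has entries in $aA$. Since $[x,\theta]\equiv[c_0,c]\bmod J$, the Claim is
proved.

\smallskip
We apply the Claim twice. First, it shows that $(g_0)$ is $5$-separated from
the ideal of any point of $\bT^n$, hence from the ideal of any finite subset.
Starting from $Z_0=\bT^n$, pick a point in each irreducible component of the
real algebraic set $Z_j$. Take $\theta_j\in U_5(A)$ with
$\theta_j\equiv1\bmod g_0$ and $\theta_je_1\ne e_1$ at these points, and let
$Z_{j+1}=Z_j\cap\{\theta_je_1=e_1\}$. The dimension drops at each step, so
$Z_{n+1}$ is empty.

After a constant unitary transformation, the unit vector
$(\theta_0e_1,\dots,\theta_ne_1)/\sqrt{n+1}$ becomes a vector
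$v\in A^{5n+5}$ which is congruent to $e_1$ modulo $g_0$ and differs from $e_1$
everywhere on $\bT^n$. Hence $g=\frac12(1-\re v_1)$ is a positive multiple of
$g_0$. It is $(5n+5)$-bounded, because
$$1-g^2=\Big|\frac{1+\re v_1}2+\frac{i\im v_1}{\sqrt2}\Big|^2
+\frac12\sum_{j\ge2}|v_j|^2 .$$
If $w$ is $1$-bounded, then $gw$ is $(5n+6)$-bounded, since
$1-g^2w^2=(1-w^2)+w^2(1-g^2)$. Thus the Claim applies to $J=(g)$, $t=s$,
$\lambda=0$ and $m=5n+6$. It shows that $(s^2)$ is $r$-separated from $(g)$,
and therefore from $(g^l)$.
\end{proof}

Denote by $R_n$ the ring of real elements of $A$ and by $K_n$ its field of
fractions. Pfister's theorem expresses a positive element of $R_n$ as a sum of
$2^n$ squares in $K_n$. This would lead to an exponential bound in
Proposition~\ref{pr:frame}, so we use the following statement instead. The
theorems of Cassels, Pfister and Springer quoted below can be found in
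\cite{Lam}.

\begin{theorem}\label{th:sos}
For $n\ge1$, every positive $f\in R_n$ is a sum of $4n-2$ squares in $K_n$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{pr:frame}]
Choose $\delta>0$ such that $g-\delta$ is positive, and put
$$S=R_n[y,y^{-1}]/(y^2+g-\delta),\qquad B=S\otimes_\bR\bC .$$
Then $S$ is a smooth $\bR$-algebra of dimension $n$, and it is a domain because
$\delta-g$ is not a square in $K_n$. The binomial series for $\sqrt{\delta-g}$
gives a homomorphism $B\to\hA$ respecting the involutions. So it suffices to
find the frame in $B^{8n+2}$.

By Theorem~\ref{th:sos}, the level $\ell$ of the fraction field of $S$, i.e.,
the least number of squares with sum $-1$, is at most $4n-2$. By Pfister's
results, $\ell$ is a power of two and the quadratic form $2\ell\la1\ra$ is
hyperbolic over this field. The Witt ring of a local ring of $S$ injects into
that of the fraction field \cite{Oj}, and Witt cancellation holds over local
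rings containing $\frac12$. Hence $\ell\la1\ra\cong\ell\la-1\ra$ over every
local ring of $S$.

Changing signs in blocks of size $\ell$, we see that locally $(8n+2)\la1\ra$
contains at least $(8n+2-\ell)/2\ge2n+2$ hyperbolic planes. Thus we can write
$1=f_1+\dots+f_k$ in $S$ so that each $B[1/f_j]^{8n+2}$ contains a hyperbolic
frame of size $2n+2$. Discarding terms, we may assume that all $f_j$ and all
partial sums $s_j=f_1+\dots+f_j$ are nonzero.

We show by induction that there is a frame of size $n+1$ over $B[1/s_j]$,
using Quillen's patching argument \cite{Qu}. Put $C=B[1/s_j]$, $a=s_{j-1}$ and
$b=f_j$. We have frames $F_a$ and $F_b$ of size $n+1$ over $C[1/a]$ and
$C[1/b]$, and $F_b$ is part of a frame $(p_i,q_i)$ of size $2n+2$.

Over $C[1/ab]$ we move $F_a$ to $F_b$ pair by pair. At the $i$-th step, the
orthogonal complement of the pairs already treated contains a frame of size at
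least $n+2$. Proposition~\ref{pr:trans} carries the first vector of the next
pair to $p_i$. Transformations based at $p_i$ then carry its partner to $q_i$,
as at the end of the proof of that proposition. Replacing each factor
$E(p,w,c)$ by $E(p,Tw,T^2c)$, we get a unitary matrix $\sigma(T)$, polynomial
in a real variable $T$, with $\sigma(0)=1$ and $\sigma(1)F_a=F_b$.

Write $1=a'+b'$ with real $a'\in a^lC$ and $b'\in b^lC$. The matrix
$\sigma(T+T')\sigma(T)^{-1}-1$ is divisible by $T'$. So for large $l$ the
matrix $\sigma(b')$ is defined over $C[1/a]$, and $\sigma(1)\sigma(b')^{-1}$ is
def\-ined over $C[1/b]$. The frame
$$\sigma(b')F_a=\big(\sigma(1)\sigma(b')^{-1}\big)^{-1}F_b$$
is therefore defined over $C[1/a]\cap C[1/b]=C$.
\end{proof}

It remains to establish Theorem~\ref{th:sos}. At the cost of four squares we
shall trade two of the variables for a single new one.

\begin{proof}[Proof of Theorem~\ref{th:sos}]
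For $n=1$ this is the Fej\'er--Riesz theorem. Let $n\ge2$, and put $m=n-2$ and
$K=K_m$. Write $\xi\in\bT^m$ for the variables $z_3,\dots,z_n$, and $\|\cdot\|$
for the $\ell^1$-norm of the coefficients. Multiplying $f$ by the square of a
long partial sum of the Fourier series of $f^{-1/2}$, we may assume that
$f=1+h$ with $\|h\|\le\frac1{64}$.

\smallskip
\emph{Step 1: an analytic solution.} As in \cite{FOS}, we exhibit one explicit
point at which the map taking a sum of $2^2$ squares in two variables has
surjective differential. A monomial point gives estimates independent of the
degree.

Let $W$ be the space of real trigonometric polynomials in $z_1,z_2$ with
exponents in $[-D,D]^2$, where $D$ is so large that $h(\cdot,\xi)\in W$. Every
pair of exponents $\pm\nu$ has a representative in $[0,D]^2$ or in
$[0,D]\times[-D,0]$. So there are $\bR$-linear maps $L_1,L_2$ from $W$ to the
polynomials supported in these two boxes with
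$$\re(L_1x+L_2x)=x,\qquad \|L_1x\|+\|L_2x\|=\|x\| .$$
For $P_j=(1+L_jx)/\sqrt2$ we have $|P_1|^2+|P_2|^2=1+x+Q(x)$. Here
$Q\colon W\to W$ is quadratic, $\|Q(x)\|\le\frac12\|x\|^2$ and
$\|dQ_x\|\le\|x\|$. Consider the equation
\begin{equation}\label{eq:pencil}
x+Q(x)=\mu^2h,\qquad\text{that is,}\qquad |P_1|^2+|P_2|^2=1+\mu^2h .
\end{equation}
By the contraction principle, for $(\xi,\mu)\in\Omega=\bT^m\times(-4,4)$ it has
a unique solution $x_0(\xi,\mu)$ in the ball $\|x\|\le\frac12$. The Jacobian is
invertible there, $x_0$ is analytic, and $x_0(\xi,0)=0$.

Regard $\mu=\tan(\phi/2)$ as a coordinate on a new circle, so that
$\Omega\subset\bT^{m+1}$ and $K(\mu)=K_{m+1}$. Put $R=R_{m+1}$. Equation
\eqref{eq:pencil} defines a scheme over the open set $\mu\ne\infty$ of
$\Spec R$. The graph of $x_0$ lies in one connected component $Z$ of its
\'etale locus, and $Z$ is normal and integral. Let $F$ be the function field of
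$Z$, a finite extension of $K(\mu)$, and let $\cO$ be the integral closure of
$R$ in $F$. By Zariski's main theorem, $Z$ is an open subscheme of $\Spec\cO$.
It contains the section $\mu=0$, $x=0$, and restriction to this section is a
homomorphism $\rho\colon\cO\to R_m$.

\smallskip
\emph{Step 2: a norm with two real zeros.} Let
$\omega_1=1,\omega_2,\dots,\omega_k$ generate the $R$-module $\cO$. Since $R$
is normal, $\mathrm{Norm}_{F/K(\mu)}(\sum y_j\omega_j)$ is a polynomial in $y$
with coefficients in $R$. Denote its value at $b\in\bT^{m+1}$ and $y\in\bR^k$
by $\cN(b;y)$. This number depends only on the class of $\sum y_j\omega_j$ in
the fibre $\cO_b=\cO/\mathfrak m_b\cO$, because two representatives differ by
$\sum r_j\omega_j$ with all $r_j\in\mathfrak m_b$.

Let $b\in\Omega$, and let $\cA$ be the henselian local ring of real analytic
germs at $b$. As $Z$ is \'etale at the real point $x_0(b)$, this point splits
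off a factor of the finite algebra $\cO\otimes_R\cA=\cA\times\cO'$. The
idempotent $\chi=(1,0)$ satisfies $\mathrm{Norm}(1+s\chi)=1+s$ for $s\in\bR$.
Its image $\chi_b\in\cO_b$ is the idempotent of the point $x_0(b)$. Thus,
locally on $\Omega$, $\chi_b$ is a combination of the $\omega_j$ with
coefficients analytic in $b$. A partition of unity gives smooth coefficients on
all of $\Omega$.

Fix a smooth function $\psi(\mu)$ which equals $1$ for $|\mu|\ge3$ and has
exactly two zeros, both simple, at $0$ and $2$. We obtain a smooth map
$y\colon\bT^{m+1}\to\bR^k$ which represents $1+(\psi-1)\chi_b$ on $\Omega$ and
$1$ elsewhere. Then
$$\cN(b;y(b))=\psi(\mu),\qquad \sum_j y_j(\xi,0)\rho(\omega_j)=\psi(0)=0 .$$
Approximate the $y_j$ in the $C^1$-norm by elements $y'_j\in R$, and put
$$\varphi'=\sum_j y_j'\omega_j,\qquad \varphi=\varphi'-\rho(\varphi')\in\cO .$$
The correction $\rho(\varphi')$ is $C^1$-small, so
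$\mathrm{Norm}(\varphi)\in R$ is $C^1$-close to $\psi$. It vanishes for
$\mu=0$, since $\rho(\varphi)=0$. Hence for every $\xi$ it has exactly two
zeros on the circle, both simple: one at $0$ and one in $(\frac32,\frac52)$.
Consequently
$$\mathrm{Norm}(\varphi)=\frac{\mu\,\Phi}{(1+\mu^2)^{a}},$$
where $\Phi\in R_m[\mu]$ has odd degree $2a-1$, its leading coefficient has no
zeros on $\bT^m$, and all its zeros in $\bT^m\times\bR$ satisfy $\mu>\frac32$.

\smallskip
\emph{Step 3: a place of odd degree.} The polynomial $\Phi$ has an irreducible
factor $\pi\in K[\mu]$ of odd degree and odd multiplicity. It divides neither
$\mu$ nor $1+\mu^2$. Therefore the integer
$$v_\pi(\mathrm{Norm}(\varphi))=\sum_{w\mid\pi}f_w\,w(\varphi)$$
is odd, and some place $w$ of $F$ above $\pi$ has odd residue degree $f_w$. Its
residue field $K'$ has odd degree over $K$, so it is formally real.

Compare the constant terms in $z_1,z_2$ of \eqref{eq:pencil}. We see that the
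sum of the squares of the real and imaginary parts of the coefficients of
$P_1,P_2$ is integral at $w$. Since $K'$ is formally real, all of these are
integral at $w$. So \eqref{eq:pencil} can be reduced at $w$. Let $\mu_1\ne0$ be
the image of $\mu$ in $K'$. Then $\Phi(\mu_1)=0$, and
\begin{equation}\label{eq:split}
f=1+h=\frac{|P_1|^2+|P_2|^2+(\mu_1^2-1)}{\mu_1^2}
\qquad\text{in } K'\otimes_\bR R_2 .
\end{equation}

\smallskip
\emph{Step 4: induction.} For a constant $C>0$ put
$$G=\mu^2-1+C(1+\mu^2)\Phi^2\in R_m[\mu].$$
Then $G/(1+\mu^2)^{2a}$ belongs to $R_{m+1}=R_{n-1}$. The function
$\Phi^2/(1+\mu^2)^{2a-1}$ vanishes on $\bT^{n-1}$ only at points with
$\frac32<\mu<\infty$. By compactness, $G/(1+\mu^2)^{2a}$ is positive for large
$C$.

By induction $G$ is a sum of $4n-6$ squares in $K(\mu)$, and hence in $K[\mu]$
by Cassels' theorem. So $\mu_1^2-1=G(\mu_1)$ is a sum of $4n-6$ squares in
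$K'$. Now \eqref{eq:split} writes $f$ as a sum of $4n-2$ squares in the
fraction field of $K'\otimes_\bR R_2$, which has odd degree over $K_n$. By
Springer's theorem $f$ is a sum of $4n-2$ squares in $K_n$.
\end{proof}

\section{Final remarks}

\noindent
{\bf Remark 1.} We have not optimized the bound $8n+5$, and we prove no lower
bound for $N(n)$. In particular, Theorem~\ref{th:main} says nothing about
Problem~\ref{prob:ext} for $N<8n+5$.

\medskip\noindent
{\bf Remark 2.} Theorem~\ref{th:main} is a cancellation theorem for positive
definite forms. Let $P$ be a Hermitian module over $A$ of rank $r\ge8n+4$. If
$P\perp A^k$ is isometric to $A^{r+k}$ for some $k$, then $P$ is isometric to
$A^r$.

\medskip\noindent
{\bf Remark 3.} A scaling function for $M$ is also a scaling function for
$M^j$. So Corollary~\ref{cor:wav} applies to an arbitrary dilation matrix once
it is replaced by its power with exponent $j=\lceil\log_2(8n+5)\rceil$. For
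$M=2I$ and $n\ge6$ no power is needed.

\medskip\noindent
{\bf Remark 4.} The proof gives no useful bound for the degree of the
extension. It also uses complex coefficients, so for a mask with real
coefficients it may produce complex valued wavelets.

\end{document}
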